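\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\def\re{\textnormal{Re}}
\def\p{{\mathbb P}}
\def\e{{\mathbb E}}
\def\r{{\mathbb R}}
\def\c{{\mathbb C}}
\def\mm{{\mathcal M}}
\def\d{{\textnormal d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{\textbf{Cyclic shifts and exponential functionals of hypergeometric L\'evy processes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the formula of Kuznetsov and Pardo for the Mellin transform of the exponential functional of a hypergeometric L\'evy process. We cut the path at the time when the functional has collected a beta-distributed fraction of its total value. The mean of this time is the logarithmic derivative of the Mellin transform with respect to the killing rate, and a cyclic shift of the path computes it. The proof needs no recurrence for the moments, no uniqueness theorem for its solutions, no Wiener-Hopf factorization and no asymptotics of special functions.
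\end{abstract}

\section{Introduction}

The exponential functional $I=\int_0^\zeta e^{-\xi_t}\d t$ of a L\'evy process $\xi$ with lifetime $\zeta$ describes the absorption times and entrance laws of positive self-similar Markov processes; see \cite{MS} for a recent survey. Kuznetsov and Pardo \cite[Theorem 2]{KP} expressed its Mellin transform $\mm(s)=\e[I^{s-1}]$ through Barnes' double gamma function when $\xi$ is a multiple of a hypergeometric process. Their series for the density of $I$ and their applications to stable processes rest on this formula.

The proof in \cite{KP} is a verification. A moment estimate of Rivero \cite{Rivero} shows that $\mm$ is analytic in a strip, where it satisfies a recurrence linking $\mm(s+1)$ to $\mm(s)$, see \cite{CPY,MZ}. The candidate formula satisfies the same recurrence, so the quotient of the two extends to a periodic entire function. The asymptotic expansion of the double gamma function due to Billingham and King \cite{BK} bounds the growth of this quotient, and a Liouville-type argument shows that it is constant.

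Patie and Savov \cite{PS} later solved the recurrence for general L\'evy processes, using the Wiener-Hopf factorization and the theory of Bernstein-gamma functions. The associated factorizations of the law of $I$ are treated in \cite{PPS,AR}, also by means of fluctuation theory. The general theory supplies other growth estimates (see \cite[Section 2]{MS}), and these can replace \cite{BK} in the verification. One still has to derive the recurrence and then single out $\mm$ among its infinitely many solutions.

Our goal is to avoid this identification problem altogether by computing $\mm(s)$ for one real $s\in(0,1)$ at a time. Write $A_t=\int_0^te^{-\xi_u}\d u$, let $T$ be an independent exponential time of rate $p$, and let $\tau$ be the time at which $A_\tau/A_T$ equals an independent ${\rm Beta}(1-s,s)$ variable. We show that
\[
\frac{\d}{\d p}\ln \e\big[A_T^{s-1}\big]=\e[\tau]=\int\limits_0^\infty e^{-pt}\,\e\left[\frac{e^{-s\xi_t}-e^{-\xi_t}}{1-e^{-\xi_t}}\right]\d t .
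\]
The first equality is the Markov property after a change of variable, and the second comes from a cyclic shift. Integrating in $p$ gives $\mm(s)$, and the double gamma function appears when a geometric series is expanded in the result. Complex analysis enters only at the very end, to pass from $(0,1)$ to other values of $s$.

The argument is modelled on the combinatorial approach to fluctuation theory of Sparre Andersen and Spitzer \cite{Spitzer}, with $\tau$ in place of the time of the minimum. Cyclic shifts were applied to exponential functionals by Chaumont, Hobson and Yor \cite{CHY}, who used them to compute the mean of $1/A_t$ given the endpoint; our Lemma \ref{lem_cyclic} is a version of this idea for quantiles. The identity \eqref{reflection}, which we meet on the way, is known: see \cite[Section 2.2]{PSS} for its convolution form and \cite{ABC} for related factorizations. Proposition \ref{prop_spitzer} is a form of the Patie-Savov formula, in which the Bernstein-gamma functions are replaced by their integral representations in terms of harmonic potential measures (see \cite{HY,AJR} and \cite[Section 2]{MS}). Our contribution is the proof, which we have not found in the literature. None of the results mentioned so far is used in it.

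In Section \ref{sec_hyper} we recall the hypergeometric processes and find their harmonic potential measure. In Section \ref{sec_mellin} we state and prove the formula for the Mellin transform.

\section{Hypergeometric processes and their harmonic potential measure}\label{sec_hyper}

Throughout the paper we fix parameters
\[
\alpha>0,\qquad \beta\le 1,\qquad \hat\beta>0,\qquad \gamma,\hat\gamma\in(0,1).
\]
As in \cite{KP}, the hypergeometric process $X$ is the L\'evy process with Laplace exponent
\[
\psi(z)=-\frac{\Gamma(1-\beta+\gamma-z)}{\Gamma(1-\beta-z)}\,\frac{\Gamma(\hat\beta+\hat\gamma+z)}{\Gamma(\hat\beta+z)} .
\]
It is killed at rate $q=-\psi(0)>0$ if $\beta<1$. If $\beta=1$, then $q=0$ and $X$ drifts to $+\infty$. We denote its lifetime by $\zeta$ and put
\[
\delta=\frac1\alpha,\qquad a=(1-\beta)\delta,\qquad b=a+\gamma\delta,\qquad \hat a=\hat\beta\delta,\qquad \hat b=\hat a+\hat\gamma\delta .
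\]
Let $\xi$ be the process $\alpha X$ with the killing removed. For $0<z<\hat a$ we have
\begin{equation}\label{def_Phi}
e^{-qt}\,\e\big[e^{-z\xi_t}\big]=e^{-t\Phi(z)},\qquad
\Phi(z)=-\psi(-\alpha z)=\frac{\Gamma(\alpha(b+z))}{\Gamma(\alpha(a+z))}\,\frac{\Gamma(\alpha(\hat b-z))}{\Gamma(\alpha(\hat a-z))}>0 .
\end{equation}
This is all that we will use about $X$. The harmonic potential measure is defined on $\r\setminus\{0\}$ by
\begin{equation}\label{def_H}
H(\d x)=\int\limits_0^\infty e^{-qt}\,\p(\xi_t\in\d x)\,\frac{\d t}{t} .
\end{equation}

\begin{lemma}\label{lem_H}
We have $H(\d x)=h(x)\d x$, where for $x>0$
\begin{equation}\label{formula_h}
h(x)=\frac{e^{-ax}-e^{-bx}}{x(1-e^{-\delta x})}\le\frac1x,\qquad
h(-x)=\frac{e^{-\hat ax}-e^{-\hat bx}}{x(1-e^{-\delta x})}\le\frac{e^{-\hat ax}}{x} .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<z<\hat a$. By Tonelli's theorem and \eqref{def_Phi},
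\[
\int\limits_\r x^2e^{-zx}H(\d x)=\int\limits_0^\infty\frac{\partial^2}{\partial z^2}e^{-t\Phi(z)}\,\frac{\d t}t
=\int\limits_0^\infty\big(t\Phi'(z)^2-\Phi''(z)\big)e^{-t\Phi(z)}\d t=-(\ln\Phi)''(z).
\]
Apply the classical formula
\[
\frac{\d^2}{\d u^2}\ln\Gamma(\alpha u)=\sum_{m\ge0}\frac1{(u+m\delta)^2}=\int\limits_0^\infty\frac{xe^{-ux}}{1-e^{-\delta x}}\,\d x,\qquad u>0,
\]
to the four factors of $\Phi$. This gives $-(\ln\Phi)''(z)=\int_\r x^2e^{-zx}h(x)\d x$, and the claim follows from the uniqueness theorem for Laplace transforms. The inequalities in \eqref{formula_h} hold because $\gamma,\hat\gamma<1$.
\end{proof}

\section{Mellin transform of the exponential functional}\label{sec_mellin}

The objects of interest are
\[
I=\int\limits_0^\zeta e^{-\alpha X_t}\d t,\qquad \mm(s)=\e\big[I^{s-1}\big].
\]
We write $G(z)=G(z;\delta)$ for the double gamma function of Barnes \cite{Barnes}. It is the entire function
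\begin{equation}\label{def_G}
G(z)=\frac z\delta\,e^{c_1z+c_2z^2}\prod_{\omega}\Big(1+\frac z\omega\Big)e^{-\frac z\omega+\frac{z^2}{2\omega^2}},
\end{equation}
where $\omega=m\delta+n$ runs over all pairs of integers $m,n\ge0$ other than $(0,0)$, and $c_1,c_2$ are real constants depending on $\delta$. Besides the product, we need only its basic property
\begin{equation}\label{G_shift}
G(z+1)=\Gamma(z/\delta)\,G(z).
\end{equation}

\begin{definition}
Let
\[
M(s)=C\,\frac{G(a+s)}{G(b+s)}\,\frac{G(\hat b+1-s)}{G(\hat a+1-s)},
\]
with $C$ chosen so that $M(1)=1$.
\end{definition}

By \eqref{def_G}, the function $M$ is meromorphic in $\c$, analytic in the strip $0<\re(s)<1+\hat a$ and positive on the interval $(0,1+\hat a)$.

\begin{theorem}[Kuznetsov and Pardo]\label{thm_main}
For $0<\re(s)<1+\hat\beta\delta$ the expectation $\mm(s)$ converges absolutely and
\[
\mm(s)=\Gamma(s)M(s).
\]
Thus $\mm$ has a meromorphic continuation to $\c$, given by the same formula.
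\end{theorem}

We prepare the proof with two results in which $\xi$ is an arbitrary L\'evy process without killing. Put $A_t=\int_0^te^{-\xi_u}\d u$, and for $\lambda\in(0,1)$ define $\tau_t(\lambda)\in[0,t]$ by
\[
A_{\tau_t(\lambda)}=\lambda A_t .
\]

\begin{lemma}\label{lem_cyclic}
For all $t>0$ and $\lambda\in(0,1)$,
\[
\e[\tau_t(\lambda)]=\int\limits_0^t\e\left[\frac{\lambda e^{-\xi_u}}{1-\lambda+\lambda e^{-\xi_u}}\right]\d u .
\]
\end{lemma}

\begin{proof}
The function $A$ and its inverse are locally Lipschitz. Hence so is $t\mapsto\tau_t=\tau_t(\lambda)$, and its right derivative is $\lambda e^{\xi_{\tau_t}-\xi_t}$. It is therefore enough to fix $t>0$, put $y=e^{-\xi_t}$ and prove that
\begin{equation}\label{cyclic_goal}
\e\big[\lambda y\,e^{\xi_{\tau_t}}\big]=\e\left[\frac{\lambda y}{1-\lambda+\lambda y}\right].
\end{equation}

Run the path twice: set $\eta_u=\xi_u$ and $\eta_{t+u}=\xi_t+\xi_u$ for $0\le u\le t$. For each $v\in[0,t]$, the shifted path $(\eta_{v+u}-\eta_v)_{0\le u\le t}$ is obtained by exchanging the pieces of $\xi$ on $[0,v]$ and $[v,t]$. It has the same law as $(\xi_u)_{0\le u\le t}$, and it ends at the same point $\xi_t$. Let $\sigma(v)-v$ be the time $\tau_t$ of the shifted path. This means that
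\[
\int\limits_0^{\sigma(v)}e^{-\eta_u}\d u=A_v+\lambda\int\limits_v^{v+t}e^{-\eta_u}\d u=(1-\lambda+\lambda y)A_v+\lambda A_t .
\]
So $\sigma$ is Lipschitz, with right derivative $(1-\lambda+\lambda y)e^{\eta_{\sigma(v)}-\eta_v}$. The shifts by $0$ and by $t$ give the same path, whence $\sigma(t)-\sigma(0)=t$ and
\[
\frac1t\int\limits_0^te^{\eta_{\sigma(v)}-\eta_v}\d v=\frac1{1-\lambda+\lambda y}.
\]
Multiply by $\lambda y$ and take expectations. For every $v$ the pair $(y,\eta_{\sigma(v)}-\eta_v)$ has the law of $(y,\xi_{\tau_t})$, so we obtain \eqref{cyclic_goal}.
\end{proof}

Now let $q\ge0$, let $\zeta$ be an independent exponential time of rate $q$ (with $\zeta=\infty$ if $q=0$), and assume that $A_\zeta<\infty$ almost surely. Define $H$ by \eqref{def_H} and put $\Phi(z)=q-\ln\e[e^{-z\xi_1}]$, in agreement with \eqref{def_Phi}. Fix $r\ge0$ with $\Phi(r)>0$ and set
\[
w_s(x)=\frac{e^{-sx}-e^{-x}}{1-e^{-x}},\qquad k_s(x)=(1-s)e^{-rx}-w_s(x).
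\]
By continuity, $w_s(0)=1-s$ and $k_s(0)=0$.

\begin{proposition}\label{prop_spitzer}{\bf (Spitzer-type formula)}
If $0<s<1$ and $k_s$ is $H$-integrable, then
\begin{equation}\label{spitzer}
\e\big[A_\zeta^{s-1}\big]=\Gamma(s)\,\Phi(r)^{1-s}\exp\left(\int\limits_\r k_s(x)H(\d x)\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $c=1/(\Gamma(s)\Gamma(1-s))$. Take a standard exponential variable $\epsilon$ and a variable $\Lambda$ with density $c\lambda^{-s}(1-\lambda)^{s-1}$ on $(0,1)$, such that $\xi,\epsilon,\Lambda$ are independent. For $p>0$ put
\[
T=\epsilon/p,\qquad \tau=\tau_T(\Lambda),\qquad m(p)=\e\big[A_T^{s-1}\big].
\]
We compute $\e[\tau]$ in two ways.

First, for a measurable function $f\ge0$, the substitution $\lambda=A_u/A_T$ gives
\[
\e[f(T-\tau)]=c\,\e\left[\int\limits_0^Tf(T-u)\,A_u^{-s}(A_T-A_u)^{s-1}e^{-\xi_u}\d u\right].
\]
Given $T>u$ and the path up to time $u$, the pair $(T-u,\,e^{\xi_u}(A_T-A_u))$ has the law of $(T,A_T)$. Therefore
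\begin{equation}\label{splitting}
\e[f(T-\tau)]=\frac cp\,\e\big[(e^{\xi_T}A_T)^{-s}\big]\;\e\big[f(T)A_T^{s-1}\big].
\end{equation}
The choice $f=1$ yields
\begin{equation}\label{reflection}
\e\big[(pA_T)^{s-1}\big]\;\e\big[(pe^{\xi_T}A_T)^{-s}\big]=\Gamma(s)\Gamma(1-s).
\end{equation}
Both factors are strictly positive, so both are finite. In particular $m(p)=\int_0^\infty pe^{-pt}\,\e[A_t^{s-1}]\d t$ is finite and smooth for $p>0$. Dividing \eqref{splitting} for $f(t)=t$ by \eqref{splitting} for $f=1$, we get $\e[T-\tau]=\e[TA_T^{s-1}]/m(p)$. Hence
\begin{equation}\label{first_way}
\frac{m'(p)}{m(p)}=\frac1p-\frac{\e[TA_T^{s-1}]}{m(p)}=\e[\tau].
\end{equation}

Second, we average Lemma \ref{lem_cyclic} over $\Lambda$ and $T$. For $y>0$, $y\ne1$, the substitution $v=\lambda/(1-\lambda)$ and the beta integral $c\int_0^\infty v^{-s}(1+yv)^{-1}\d v=y^{s-1}$ give
\[
\e\left[\frac{\Lambda y}{1-\Lambda+\Lambda y}\right]=\frac{cy}{1-y}\int\limits_0^\infty\left(\frac1{1+yv}-\frac1{1+v}\right)v^{-s}\d v=\frac{y^s-y}{1-y}.
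\]
For $y=e^{-x}$ this is $w_s(x)$, and by continuity the same holds at $x=0$. Thus
\begin{equation}\label{second_way}
\e[\tau]=\int\limits_0^\infty e^{-pt}\,\e[w_s(\xi_t)]\,\d t .
\end{equation}

For $p>q$ put $F(p)=(p-q+\Phi(r))^{s-1}m(p)$. Since $\int_0^\infty e^{-pt}\e[e^{-r\xi_t}]\d t=1/(p-q+\Phi(r))$, formulas \eqref{first_way} and \eqref{second_way} combine to
\begin{equation}\label{ode}
(\ln F)'(p)=-\int\limits_0^\infty e^{-pt}\,\e[k_s(\xi_t)]\,\d t .
\end{equation}
It remains to find the limits of $F$ at $q$ and at infinity. As $p\downarrow q$, the integrable variables $A_T^{s-1}$ decrease to a variable with the law of $A_\zeta^{s-1}$, so $F(p)\to\Phi(r)^{s-1}\e[A_\zeta^{s-1}]$. As $p\to\infty$, we have $pA_T\to\epsilon$ and $\xi_T\to0$ almost surely. By Fatou's lemma, the lower limits of the two factors in \eqref{reflection} are at least $\Gamma(s)$ and $\Gamma(1-s)$ respectively. Their product equals $\Gamma(s)\Gamma(1-s)$ for every $p$, so the first factor tends to $\Gamma(s)$, that is, $F(p)\to\Gamma(s)$. Integrating \eqref{ode} over $p\in(q,\infty)$ and using Fubini's theorem, we obtain \eqref{spitzer}.
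\end{proof}

\noindent{\it Proof of Theorem \ref{thm_main}:}
We return to the process $\xi$ of Section \ref{sec_hyper}, for which $I=A_\zeta$, and take $r=\hat a/2$. Uniformly for $s$ in a compact subset of $(0,1+\hat a)$, the function $k_s(x)$ and its first two derivatives in $s$ are $O(|x|)$ as $x\to0$, decay exponentially as $x\to+\infty$, and are $O(e^{\rho|x|})$ for some $\rho<\hat a$ as $x\to-\infty$. By the bounds in \eqref{formula_h}, the function
\[
N(s)=(1-s)\ln\Phi(r)+\int\limits_\r k_s(x)h(x)\d x,\qquad 0<s<1+\hat a,
\]
is well defined and may be differentiated twice under the integral sign. Proposition \ref{prop_spitzer} says that $\mm(s)=\Gamma(s)e^{N(s)}$ for $0<s<1$. Let us check that $N=\ln M$.

For $0<u<v$, expanding the denominator into geometric series and comparing with \eqref{def_G}, we find
\begin{align*}
\int\limits_0^\infty\frac{x\,(e^{-ux}-e^{-vx})}{(1-e^{-x})(1-e^{-\delta x})}\,\d x
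&=\sum_{m,n\ge0}\left[\frac1{(u+m\delta+n)^2}-\frac1{(v+m\delta+n)^2}\right]\\
&=(\ln G)''(v)-(\ln G)''(u).
\end{align*}
Use this with $(u,v)=(a+s,b+s)$ and $(u,v)=(\hat a+1-s,\hat b+1-s)$. Since $\partial_s^2k_s(x)=-x^2e^{-sx}/(1-e^{-x})$, formula \eqref{formula_h} gives
\[
N''(s)=-\int\limits_0^\infty\frac{x^2e^{-sx}h(x)}{1-e^{-x}}\,\d x+\int\limits_0^\infty\frac{x^2e^{-(1-s)x}h(-x)}{1-e^{-x}}\,\d x=(\ln M)''(s).
\]
So $N-\ln M$ is affine. It vanishes at $s=1$, because $k_1\equiv0$. Its slope is zero, because $k_{r+1}\equiv k_r$ gives $N(r+1)-N(r)=-\ln\Phi(r)$, while \eqref{G_shift} and \eqref{def_Phi} give $M(r+1)/M(r)=1/\Phi(r)$. Hence $\mm(s)=\Gamma(s)M(s)$ for $0<s<1$.

To finish, we use Landau's theorem \cite[Chapter II, Theorem 5b]{Widder}: if the Laplace transform of a positive measure on $[0,\infty)$ has a finite abscissa of convergence, then this real point is a singularity of the transform. The function $\e[I^{s-1};I\le1]$ is analytic for $\re(s)>0$. Consequently
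\[
\e\big[e^{(s-1)\ln I};\,I>1\big]=\Gamma(s)M(s)-\e\big[I^{s-1};\,I\le1\big],\qquad 0<s<1,
\]
continues analytically to $\re(s)<1+\hat a$. By Landau's theorem, the expectation on the left converges in this half-plane. Thus $\mm$ converges absolutely and is analytic in the strip $0<\re(s)<1+\hat a$, and there it equals $\Gamma(s)M(s)$ by the identity theorem.
\qed

\medskip
\noindent{\bf Remark 1:} Proposition \ref{prop_spitzer} does not depend on Cram\'er's condition, or on any exponential moment. If $q>0$ we may take $r=0$. Then $k_s(x)=O(|x|\wedge1)$, and this function is $H$-integrable because $\e[|\xi_t|\wedge1]=O(\sqrt t)$ as $t\to0^+$. So for every killed L\'evy process and every $0<s<1$,
\[
\e\big[A_\zeta^{s-1}\big]=\Gamma(s)\,q^{1-s}\exp\left(\int\limits_0^\infty e^{-qt}\,\e\left[\frac{1-e^{-s\xi_t}}{1-e^{-\xi_t}}-s\right]\frac{\d t}t\right).
\]
The parameter $r$ was introduced only to treat the cases $\beta<1$ and $\beta=1$ together.

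\end{document}
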